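# A short proof of the square-root law for confined Willmore surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Röger proved that an embedded sphere of area $a\ge4\pi$ in the unit ball of $\mathbb R^3$ has Willmore energy at least $4\pi+c\sqrt{a-4\pi}$. We give a short proof that uses only the divergence theorem, the area formula and the triangle inequality in $L^2$. It applies to every genus and gives $c=\sqrt\pi/2$, which is within a factor $4$ of the best constant.

## 1. Introduction

Throughout, $\Sigma\subset\mathbb R^3$ is a compact connected embedded $C^2$ surface without boundary. It bounds a bounded open set $\Omega$, with outer unit normal $\nu$. We write $|\cdot|$ for area, $\kappa_1,\kappa_2$ for the principal curvatures, and $h=(\kappa_1+\kappa_2)/2$, so that $h=1$ on the unit sphere. The Willmore energy is
$$
\mathcal W(\Sigma)=\int_\Sigma h^2 .
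$$
Let $B$ be the closed unit ball, and let $w(a)$ be the infimum of $\mathcal W$ over smoothly embedded spheres $\Sigma\subset B$ of area $a$.

### Previous results

Müller and Röger [MR] showed that $w(a)\ge a$, with equality exactly when $a\in4\pi\mathbb N$. Their main theorem [MR, Theorem 3] says that there is $c>0$ with
$$
w(a)-4\pi\ \ge\ c\sqrt{a-4\pi}\qquad\text{for all }a\ge4\pi . \tag{1}
$$
They also showed that the exponent $1/2$ is sharp as $a\downarrow4\pi$.

Their proof of (1) starts from two rigidity theorems of De Lellis and Müller [DM1, DM2], which give a conformal parametrization of $\Sigma$ close to the identity. It then estimates a weighted integral of the Gauss curvature by means of moving frames, coverings at scales depending on the energy, a degree argument, and the divergence structure of Jacobians. The constant $c$ is not explicit.

Later work treats confined surfaces of higher genus [Wo1], an area-penalized problem [P], and the analogue of (1) for plane curves [Wo2]. I know of no other proof of (1).

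### What is new

**Theorem.** *Let $\Sigma\subset B$ be a surface as above, of any genus, with $|\Sigma|\ge4\pi$. Then*
$$
\mathcal W(\Sigma)-4\pi\ \ge\ \frac{\sqrt\pi}{2}\,\sqrt{|\Sigma|-4\pi}.
$$
*In particular, (1) holds for all $a\ge 4\pi$ with $c=\sqrt\pi/2$.*

Since $w(8\pi)=8\pi$ by [MR, Theorem 2], no constant larger than $2\sqrt\pi$ is possible in (1).

The proof needs no parametrization, rigidity theorem, Sobolev inequality, compactness argument or smallness assumption. It relies on no result of [MR].

The idea is to let $\Sigma$ radiate outwards. No more radiation can escape from $\Sigma$ than from the unit sphere, so any area beyond $4\pi$ forces $\Sigma$ to radiate onto itself. This exchange is a double integral over the nonconvex part of $\Sigma$. Each of the two integrations contributes one factor $\mathcal W(\Sigma)-4\pi$, which explains the square root.

The ingredients are classical, and it is their combination that is new. In Lemma 1, part (a) is the usual proof of Willmore's inequality [Wi]. Part (b) is the limiting form of Simon's monotonicity identity [Si]. Part (c) is the computation behind $w(a)\ge a$ in [MR]. The kernel in Lemma 2 is the view factor of radiative heat transfer [HS], which Steinerberger [St] and Bushling [B] used to characterize convex domains. Both lemmas are proved in full below.

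## 2. Proof of the theorem

We use two textbook facts.

* **Divergence theorem.** If $S\subset\Sigma$ is a compact domain with $C^1$ boundary (possibly empty) and outer conormal $n$, and $X:S\to\mathbb R^3$ is $C^1$, then
$$
\int_S\operatorname{div}_\Sigma X=2\int_S h\,X\cdot\nu+\int_{\partial S}X\cdot n .
$$
* **Area formula.** If $F$ is a $C^1$ map between surfaces with Jacobian $JF\geq 0$, $E$ is a Borel set and $g\ge0$ is a Borel function, then $\int_{F(E)}g\le\int_E(g\circ F)\,JF$. Equality holds if $F$ is injective on $E$.

Put $D=\mathcal W(\Sigma)-4\pi$. For distinct $x,y\in\Sigma$ put
$$
q(x,y)=\frac{2\,(x-y)\cdot\nu(x)}{|x-y|^2},\qquad q_-=\max(-q,0).
$$
The function $q$ is bounded because $\Sigma$ is compact, embedded and $C^2$. The *nonconvex part* of $\Sigma$ is the open set
$$
U=\{x\in\Sigma:\ q(x,y)<0\text{ for some }y\in\Sigma\setminus\{x\}\}.
$$
Thus $x\notin U$ exactly when all of $\Sigma$ lies on the inner side of the tangent plane at $x$.

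**Lemma 1.**

(a) $\displaystyle\int_U h^2\le D$. *In particular $D\ge0$.*

(b) $\displaystyle\int_\Sigma\big(h(x)-q(x,y)\big)^2\,dx=D$ *for every $y\in\Sigma$.*

(c) *If $\Sigma\subset B$, then* $\displaystyle\int_\Sigma(|h|-1)^2\le\mathcal W(\Sigma)-|\Sigma|$.

*Proof.* (a) Given $\omega\in S^2$, a point that maximizes $x\cdot\omega$ on $\overline\Omega$ lies in $\Sigma\setminus U$ and has normal $\omega$. So $\nu$ maps $\Sigma\setminus U$ onto $S^2$. On $\Sigma\setminus U$ both principal curvatures are nonnegative, so $J\nu=\kappa_1\kappa_2\le h^2$. The area formula gives $\int_{\Sigma\setminus U}h^2\ge4\pi$, which is (a).

(b) Fix $y$, and let $X(x)=2(x-y)/|x-y|^2$. Writing $\top$ for the tangential part, we have
$$
X\cdot\nu=q,\qquad 
\operatorname{div}_\Sigma X=\frac4{|x-y|^2}-\frac{4\,|(x-y)^\top|^2}{|x-y|^4}=q^2 .
$$
Apply the divergence theorem on $\{x\in\Sigma:|x-y|\ge\rho\}$ and let $\rho\to0$. The boundary curve has length $(2\pi+o(1))\rho$, and on it $X\cdot n=-(2+o(1))/\rho$. Hence
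$$
\int_\Sigma q^2=2\int_\Sigma hq-4\pi .
$$
Expanding the square gives (b).

(c) The divergence theorem with $X=x$ gives $|\Sigma|=\int_\Sigma h\,x\cdot\nu\le\int_\Sigma|h|$. Expanding the square gives (c). ∎

**Lemma 2.** *If $\Sigma\subset B$, then*
$$
4\pi\big(|\Sigma|-4\pi\big)\ \le\ \int_\Sigma\int_\Sigma q_-(x,y)\,q_-(y,x)\,dy\,dx .
$$

*Proof.* Call $(x,\omega)\in\Sigma\times S^2$ a *ray* if $\omega\cdot\nu(x)>0$. Give the set of rays the measure $\omega\cdot\nu(x)\,d\omega\,dx$. Its total mass is $\pi|\Sigma|$.

A ray *returns* if $x+t\omega\in\Sigma$ for some $t>0$, and *escapes* otherwise. The returning rays form a Borel set, being a continuous image of the $\sigma$-compact set $\{(x,y):q(x,y)<0\}$.

*Escaping rays.* Fix $\omega$, and let $E_\omega$ be the set of $x$ such that $(x,\omega)$ is an escaping ray. A line parallel to $\omega$ contains at most one point of $E_\omega$. So the orthogonal projection onto $\omega^\perp$ maps $E_\omega$ injectively into the unit disc. Its Jacobian there is $\omega\cdot\nu$, and therefore
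$$
\int_{E_\omega}\omega\cdot\nu(x)\,dx\le\pi .
$$
Integrating over $\omega$ shows that the escaping rays have mass at most $4\pi^2$.

*Returning rays.* Fix $x$, and let $R_x$ be the set of $\omega$ such that $(x,\omega)$ is a returning ray. Such a ray starts into the complement of $\overline\Omega$ and meets $\Sigma$ again at a first point $y$. It arrives there from outside, so $\omega\cdot\nu(y)\le0$. Thus $R_x\subset F(V_x)$, where
$$
F(y)=\frac{y-x}{|y-x|},\qquad V_x=\{y\in\Sigma\setminus\{x\}:\ q(x,y)<0,\ q(y,x)\le0\}.
$$
For $y\in V_x$ we have
$$
F(y)\cdot\nu(x)=\frac{|x-y|}2\,q_-(x,y),\qquad 
JF(y)=\frac{|F(y)\cdot\nu(y)|}{|x-y|^2}=\frac{q_-(y,x)}{2|x-y|}.
$$
So the area formula gives
$$
\int_{R_x}\omega\cdot\nu(x)\,d\omega\le\frac14\int_\Sigma q_-(x,y)\,q_-(y,x)\,dy .
$$

Adding the masses of the escaping and returning rays, we obtain
$$
\pi|\Sigma|\le4\pi^2+\frac14\int_\Sigma\int_\Sigma q_-(x,y)\,q_-(y,x)\,dy\,dx . \qquad ∎
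$$

**Proof of the theorem.** Since $|\Sigma|\ge4\pi$, the right side of Lemma 1(c) is at most $D$. Let $\|\cdot\|$ be the norm of $L^2(U)$. Lemma 1 and the triangle inequality give
$$
|U|^{1/2}=\|1\|\le\|h\|+\big\||h|-1\big\|\le2\sqrt D
$$
and, for every $y\in\Sigma$,
$$
\|q(\cdot,y)\|\le\|h\|+\|h-q(\cdot,y)\|\le2\sqrt D .
$$
The integrand in Lemma 2 vanishes unless both $x$ and $y$ lie in $U$, and it is at most $\frac12\big(q(x,y)^2+q(y,x)^2\big)$. By symmetry,
$$
4\pi\big(|\Sigma|-4\pi\big)\ \le\ \int_U\int_U q(x,y)^2\,dx\,dy\ \le\ 4D\,|U|\ \le\ 16D^2 .
$$
Taking square roots proves the theorem. ∎

## 3. Sharpness of the exponent

For completeness we prove the matching upper bound near $4\pi$. The construction is the inward bump of [MR, Proposition 2], written as a radial graph, as is done for curves in [Wo2]. It plays no role in the proof above.

**Proposition.** *There are $C,\delta>0$ such that $w(a)-4\pi\le C\sqrt{a-4\pi}$ for $4\pi\le a\le4\pi+\delta$.*

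*Proof.* Choose a smooth function $\eta\ge0$ on $\mathbb R^2$, compactly supported in the open unit disc, with
$$
b:=\int_{\mathbb R^2}\Big(\tfrac12|\nabla\eta|^2-2\eta\Big)>0 .
$$
A sufficiently large multiple of any nonzero nonnegative bump function will do. For $0<s<\frac12$ define $\varphi_s$ on $S^2$ by $\varphi_s(z)=s^2\eta(z_1/s,z_2/s)$ if $z_3>0$, and $\varphi_s(z)=0$ otherwise. Then
$$
\Sigma_s=\{e^{-\varphi_s(z)}z:\ z\in S^2\}
$$
is a smoothly embedded sphere in $B$.

The function $\varphi_s$ is supported in a cap of area $O(s^2)$. In the coordinates $(z_1,z_2)$, the metric on this cap is Euclidean up to an error $O(s^2)$. Moreover $\varphi_s=O(s^2)$, $\nabla\varphi_s=O(s)$ and $\nabla^2\varphi_s=O(1)$. Taylor expansion gives
$$
|\Sigma_s|=\int_{S^2}e^{-2\varphi_s}\sqrt{1+|\nabla\varphi_s|^2}=4\pi+bs^4+O(s^6).
$$
The mean curvature of $\Sigma_s$ is bounded uniformly in $s$, and $\Sigma_s$ agrees with $S^2$ outside the cap. Hence $\mathcal W(\Sigma_s)\le4\pi+O(s^2)$.

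By continuity, every $a$ slightly larger than $4\pi$ equals $|\Sigma_s|$ for some $s$ with $s^4\le2(a-4\pi)/b$. This gives the bound for such $a$. For $a=4\pi$, take the unit sphere. ∎

Together with the theorem, this gives the two-sided law
$$
\frac{\sqrt\pi}2\sqrt{a-4\pi}\ \le\ w(a)-4\pi\ \le\ C\sqrt{a-4\pi}\qquad(4\pi\le a\le4\pi+\delta).
$$

## References

Statement numbers in [MR] refer to the arXiv version.

[B] R. E. G. Bushling, *A singular integral identity for surface measure*, arXiv:2304.04930.

[DM1] C. De Lellis and S. Müller, *Optimal rigidity estimates for nearly umbilical surfaces*, J. Differential Geom. 69 (2005), 75–110.

[DM2] C. De Lellis and S. Müller, *A $C^0$ estimate for nearly umbilical surfaces*, Calc. Var. Partial Differential Equations 26 (2006), 283–296.

[HS] J. R. Howell and R. Siegel, *Thermal Radiation Heat Transfer, Vol. II: Radiation Exchange Between Surfaces and in Enclosures*, NASA SP-164, 1969.

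[MR] S. Müller and M. Röger, *Confined structures of least bending energy*, J. Differential Geom. 97 (2014), 109–139; arXiv:1308.2530.

[P] M. Pozzetta, *Confined Willmore energy and the area functional*, arXiv:1710.07133.

[Si] L. Simon, *Existence of surfaces minimizing the Willmore functional*, Comm. Anal. Geom. 1 (1993), 281–326.

[St] S. Steinerberger, *An inequality characterizing convex domains*, arXiv:2209.14153.

[Wi] T. J. Willmore, *Riemannian Geometry*, Oxford University Press, 1993.

[Wo1] S. Wojtowytsch, *Helfrich's energy and constrained minimisation*, arXiv:1608.02823.

[Wo2] S. Wojtowytsch, *Confined elasticae and the buckling of cylindrical shells*, arXiv:1812.05045.
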